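\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\bbC}{{\mathbb C}}\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}\newcommand{\bbR}{{\mathbb R}}
\newcommand{\e}{{\mathbf e}}
\DeclareMathOperator{\Mon}{Mon}\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\hol}{hol}\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Polynomials with virtually solvable monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify two-variable polynomials whose homological monodromy group is virtually solvable. Apart from finitely many families, they fall into five explicit series up to birational equivalence. For polynomials of simple type whose fibre is not a triangle curve we give normal forms up to right-left equivalence. These extend the normal forms of Neumann and Norbury for trivial monodromy.
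\end{abstract}
\maketitle

\section{Introduction}

A polynomial $f\colon\bbC^2\to\bbC$ is \emph{primitive} if its generic fibre $F$ is connected. Its \emph{homological monodromy group} $\Mon(f)$ is the image in $GL(H_1(F,\bbZ))$ of the fundamental group of the set of regular values. We write $g$ for the genus of $F$. One calls $f$ \emph{rational} if $g=0$. We say that $f$ has \emph{simple type} if, on a compactification of $\bbC^2$, every horizontal curve at infinity has degree $1$. Here we allow any genus.

The group $\Mon(f)$ is trivial exactly when $f$ is rational of simple type \cite{ACD}. Neumann and Norbury \cite{NN} classified these polynomials, correcting \cite{MS}, and a gap in their argument was filled in \cite{CD1}. Later work has studied more general rational polynomials \cite{Sas,CD2}, all of which have finite monodromy. The other main class with finite monodromy consists of the \emph{isotrivial} polynomials, whose affine generic fibres are pairwise isomorphic. These were classified by Kaliman \cite{Ka}; see also Zaidenberg \cite{Za}.

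The purpose of this paper is to replace ``trivial'' by ``virtually solvable''. By the Tits alternative, the monodromy of every other polynomial contains a non-abelian free group. The condition admits polynomials of arbitrarily large genus with infinite monodromy, which lie outside all of the classifications above.

Our basic tool is the description of the plane, up to birational equivalence, as a quotient $(C\times B)/G$ of a product of curves. This is standard for families of constant modulus \cite{Se}. The plane has no logarithmic pluricanonical forms, and we construct such forms in three ways to restrict $G$. Two of the constructions rest on the usual computations of $K^2$ and $p_g$ for product-quotient surfaces, as in \cite{BP}. The argument of subsection \ref{ss:abelian} is related to the interlacing criterion of \cite{BH}.

We say that $f$ is \emph{birationally equivalent} to a function $t$ on a surface if some isomorphism of function fields carries $t$ to $\alpha f+\beta$, with $\alpha\in\bbC^*$ and $\beta\in\bbC$. A \emph{triangle curve} is a compact curve of positive genus that is a Galois cover of $\bbP^1$ with three branch points. There are finitely many in each genus.

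\begin{thm}\label{th:main}
Let $f$ be primitive. Then $\Mon(f)$ is virtually solvable if and only if the compactified generic fibres are all isomorphic to one curve $C$. In that case $\Mon(f)$ is virtually abelian.

There is a finite set $\mathcal E$ of triangle curves such that, if $C\notin\mathcal E$, then $f$ is birationally equivalent to the function $t$ given by one of the following equations:
\begin{align*}
&\textup{(I)}&& t=\varphi(x)y^N,\\
&\textup{(II)}&& t=(x^ky^b-1)/(x^a-1),\\
&\textup{(III)}&& t=\bigl((M+M'-2MM')/(M-M')\bigr)^2,\\
&\textup{(IV)}&& y^2=x^\epsilon\bigl(p(t)x^n+q(t)\bigr),\\
&\textup{(V)}&& t^\epsilon y^2=t^{\lceil n/2\rceil}x^n+t-1.
\end{align*}
Here $N,b,n\ge1$ and $\epsilon\in\{0,1\}$, and:

in \textup{(I)}, $\varphi\in\bbC[x]$ and $\varphi(x)y^N$ is not a proper power;

in \textup{(II)}, $a\ge1$ and $0\le k<b$;

in \textup{(III)}, the surface is the quotient of $(\bbC^*)^2$ by $\theta(u,z)=(1/u,\rho z)$ with $\rho\in\{1,u,-1\}$, $M=u^az^b$ with $a\in\bbZ$, $M'=M\circ\theta$, the ratio $M'/M$ is non-constant, and $b$ is odd if $\rho=-1$;

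in \textup{(IV)}, $p,q$ are coprime polynomials with $\deg p\le1$ and $\deg q=2$;

in \textup{(V)}, $\epsilon=0$ if $4\mid n$.

Conversely, each of these is birationally equivalent to a primitive polynomial with virtually abelian monodromy.

If $C$ is not a triangle curve then $f$ is of type \textup{(I)}. The polynomials with $C\in\mathcal E$ that are not of type \textup{(I)} lie, up to birational equivalence, in finitely many families of dimension at most $3$.
\end{thm}

Under further conditions we can work up to polynomial automorphisms of domain and range, that is, up to right-left equivalence.

\begin{thm}\label{th:normal}
Let $f$ be primitive with virtually solvable monodromy. Suppose that either

\textup{(a)} $f$ has simple type and $C$ is not a triangle curve, or

\textup{(b)} $g\ge1$ and $\Mon(f)$ is finite.

\noindent Then $f$ is right-left equivalent to one of
\begin{align*}
f_1&=x^{q_1}s^q+x^{p_1}s^p\prod_{i=1}^{r-1}(\beta_i-x^{q_1}s^q)^{a_i},\\
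f_2&=Q(x,s),\\
f_3&=\varphi(x)\bigl(A(x)y+B(x)\bigr)^N.
\end{align*}
Here $s=x^ky+P(x)$ with $k\ge0$ and $\deg P<k$. The polynomial $Q$ is quasi-homogeneous of non-zero degree for integer weights of any sign, and $\varphi,A,B\in\bbC[x]$. In $f_1$ we have $k\ge1$, $r\ge2$, $a_i\ge1$, $0\le p_1<p$, $0\le q_1<q$ and $pq_1-qp_1=\pm1$, and the $\beta_i\in\bbC^*$ are distinct. Every primitive polynomial in this list has finite monodromy.
\end{thm}

The case $g=0$ of (a) is the theorem of \cite{NN}, which we quote. There $N=1$ and $Q=x^{p_1}s^p\prod(\beta_i-x^{q_1}s^q)^{a_i}$. For $g\ge1$ the point is that (a) and (b) force $f$ to be isotrivial. The normal forms could then be read from \cite{Ka}, but we derive them directly.

We fall short of a complete classification in two respects. We do not determine $\mathcal E$, which is not empty (Section \ref{sec:ex}). Also, outside Theorem \ref{th:normal} we do not list the right-left classes within a birational class.

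\section{Monodromy}

We use the known fact that the degrees of the horizontal curves of a primitive polynomial have greatest common divisor $1$; see the introduction of \cite{CD2}.

\begin{lemma}\label{le:mon}
If $\Mon(f)$ is virtually solvable then the compactified generic fibres $\overline F$ are all isomorphic. If they are all isomorphic then $\Mon(f)$ is virtually abelian.
\end{lemma}
\begin{proof}
By Deligne \cite[4.2.9]{De}, the Zariski closure of the monodromy on $H_1(\overline F)$ has semisimple identity component. If this monodromy is virtually solvable it is therefore finite. On a finite cover of the set of regular values the period map then takes values in a bounded domain, so it is constant. Now apply Torelli's theorem.

Conversely, suppose the fibres $\overline F$ are isomorphic to $C$. On a finite cover of the base the family is a product, and the punctures are given by maps $p_k$ to $C$. A loop $\gamma$ in this cover acts on $H_1(F)$ by
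\begin{equation}\label{eq:push}
a\mapsto a+\sum_k\langle a,p_k\gamma\rangle\,\varepsilon_k .
\end{equation}
Here $\langle\,,\rangle$ is the intersection form of $C$. The $\varepsilon_k$ are small loops around the punctures, subject only to $\sum\varepsilon_k=0$. These transformations commute.
\end{proof}

Suppose the fibres are isomorphic to $C$ and $g\ge1$. If $g=1$, we choose an origin on the generic fibre by means of a divisor of degree $1$ supported on the horizontal curves, and we use only isomorphisms that respect it. The monodromy of the family is then a finite group $G$ of automorphisms of $C$. It defines a $G$-cover $t\colon B\to\bbP^1$, and the function field of the plane is
$$K=\bbC(C\times B)^G,\qquad f=t .$$
We call $C$, $G$ and the cover $B$ a \emph{datum}, whether or not it comes from a polynomial.

The \emph{distinguished generator} of a stabiliser of order $n$ is the element with multiplier $\e(1/n)$, where $\e(x)=\exp(2\pi ix)$. Let $t_1,\dots,t_d$ be the finite branch points of $B$. Choose distinguished generators $\sigma_1,\dots,\sigma_d,\sigma_\infty$ over $t_1,\dots,t_d,\infty$ that generate $G$ and have product $1$. The element $\sigma_\infty$ is allowed to be trivial. Let $n_i$ be the order of $\sigma_i$. Similarly, let $h_j$ be the branch points of $h\colon C\to C/G$, with distinguished generators $\tau_j$ of orders $m_j$.

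\begin{lemma}\label{le:I}
If $g=0$ or $d\le1$ then $f$ is of type \textup{(I)}.
\end{lemma}
\begin{proof}
If $g=0$ then $K=\bbC(x,t)$ for some $x$, by Tsen's theorem. If $g\ge1$ then $C/G$ is rational, since $K$ is. So $G\ne1$ and $d=1$. Thus $G$ is cyclic, $B$ is $s^N=t-t_1$, and $C$ is $v^N=\varphi(x)$, where $y=s/v$ is invariant. This gives $t-t_1=\varphi(x)y^N$.
\end{proof}

\section{Forms on $(C\times B)/G$}

Let $\omega$ be a rational $m$-canonical form of $K$ and let $E$ be a prime divisor on a smooth model of $K$. Put $\ell_E(\omega)=1+\ord_E(\omega)/m$. In a finite extension of $K$ this number is multiplied by the ramification index.

Call $\omega$ \emph{logarithmic} if $\ell_E(\omega)\ge1$ whenever $t$ is finite on $E$, and $\ell_E(\omega)\ge0$ for all other $E$. Call a datum \emph{admissible} if it has no non-zero logarithmic form. The datum of a polynomial is admissible, because no positive multiple of $K_{\bbP^2}+L_\infty$ is effective. From now on $d\ge2$.

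\subsection{Branch points}

A \emph{relation} between $\sigma_i$ and $\tau_j$ is a pair $(\alpha,\beta)\ne(0,0)$ of non-negative integers such that $\sigma_i^\alpha$ is conjugate to $\tau_j^\beta$. Fix rational weights $\mu_j\in[1/m_j,1]$. Assume that $\sum(1-\mu_j)\ge2$ if $C/G$ is rational. Say that a rational number $\lambda\in[1/n_i,1]$ \emph{suffices} for $\sigma_i$ if $\alpha\lambda+\beta\mu_j\ge1$ for all $j$ and all relations $(\alpha,\beta)$ between $\sigma_i$ and $\tau_j$. This inequality is automatic when $\alpha=0$ or $\beta=0$.

\begin{lemma}\label{le:weights}
If the datum is admissible and $\lambda_i$ suffices for $\sigma_i$ for $i=1,\dots,d$, then $\sum(1-\lambda_i)<1$.
\end{lemma}
\begin{proof}
Suppose not. For suitable $m$ there is a non-zero $m$-canonical form on $\bbP^1$ with poles of order at most $m(1-\lambda_i)$ at $t_i$, at most $m$ at $\infty$, and no others. There is also one on $C/G$ with poles of order at most $m(1-\mu_j)$ at $h_j$ and no others. Let $\omega$ be their exterior product.

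Suppose $t-t_i$ and $h-h_j$ vanish to orders $\alpha,\beta\ge0$ along $E$. The form $d\log(t-t_i)\wedge d\log(h-h_j)$ has at most a simple pole on $E$, so $\ell_E(\omega)\ge\alpha\lambda_i+\beta\mu_j$. The extension $\bbC(C\times B)/K$ is pulled back both from $B$ and from $C$. Computing its inertia at $E$ in these two ways shows that $\sigma_i^\alpha$ is conjugate to $\tau_j^\beta$. So $\ell_E(\omega)\ge1$ if $(\alpha,\beta)\ne(0,0)$. Along all other divisors on which $t$ is finite, $\omega$ is plainly regular. Over $t=\infty$ we have $\ell_E(\omega)\ge0$. Hence $\omega$ is logarithmic, a contradiction.
\end{proof}

\begin{lemma}\label{le:triangle}
For an admissible datum, $C/G=\bbP^1$ and there are exactly three branch points $h_j$. Moreover $d\le5$, and at most one of $\sigma_1,\dots,\sigma_d$ is an involution.
\end{lemma}
\begin{proof}
If $C/G$ is irrational, or there are at least four $h_j$, take all $\mu_j=\frac12$. Then $\frac12$ suffices for every $\sigma_i$, contrary to Lemma \ref{le:weights}. As $g\ge1$, there are exactly three $h_j$, and $\sum1/m_j\le1$.

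We can therefore take $\mu$ to be a permutation of $(\frac13,\frac13,\frac13)$, $(\frac12,\frac14,\frac14)$ or $(\frac12,\frac13,\frac16)$. Then $\frac56$ always suffices, so $d\le5$. For an involution $\frac12$ suffices, since a relation $(1,\beta)$ has $\beta\ge m_j/2$. This excludes two involutions.
\end{proof}

\begin{lemma}\label{le:base}
If the datum is admissible and $\sigma_d$ is an involution, then the base change $s^2=t-t_d$ gives an admissible datum for the function $s$. It has $2(d-1)$ finite branch points, and none of their generators is an involution.
\end{lemma}
\begin{proof}
The new generators are conjugates of $\sigma_1,\dots,\sigma_{d-1}$, which proves the second statement. Multiply a logarithmic form of $K(s)$ by its conjugate under $s\mapsto-s$. The product is a form of $K$, and it clearly satisfies the required conditions away from $t=t_d$. Near $t_d$, a model of $K$ is the quotient of $C\times(\text{disc})$ by $(\sigma_d,-1)$. This has only $A_1$ singularities, so invariant regular forms are regular on its resolution.
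\end{proof}

\subsection{Ages}

If $\gamma$ has eigenvalues $\e(x_k)$, $0\le x_k<1$, on a unitary representation $W$, put $\age(\gamma,W)=\sum x_k$. Let a finite group act on a curve, with quotient of genus $g'$ and distinguished generators $\gamma_i$. The Chevalley--Weil formula \cite{CW} says that a non-trivial irreducible $W$ of dimension $w$ occurs $\sum\age(\gamma_i,W)+(g'-1)w$ times in the holomorphic $1$-forms. Here the group acts by push-forward.

With sums over $i=1,\dots,d,\infty$, put
\begin{align*}
\hol(W)&=\sum\age(\sigma_i,W)-w,\\
\tot(W)&=\hol(W)+\hol(W^*)=\sum\codim W^{\sigma_i}-2w.
\end{align*}
Let $V=H^0(C,K_C)^*$, so that $H^1(C,\bbC)\cong V\oplus V^*$.

\begin{lemma}\label{le:hodge}
For an admissible datum, $C/\langle\sigma_\infty\rangle$ is rational and $\sum\age(\sigma_i,V)=g$. Every irreducible constituent $W$ of $H^1(C,\bbC)$ has $W^{\sigma_\infty}=0$, and $\hol(W)$ equals $0$ or $\tot(W)$.
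\end{lemma}
\begin{proof}
Let $W\subset V$ be irreducible. It is non-trivial by Lemma \ref{le:triangle}. Let $B_\infty$ be the reduced fibre of $B$ over $\infty$. By the residue sequence, $W$ occurs $\hol(W)+\dim W^{\sigma_\infty}$ times in $H^0(K_B+B_\infty)$.

If this number is positive, there is a non-zero invariant in $H^0(K_C)\otimes H^0(K_B+B_\infty)$. It descends to a $2$-form of $K$ with $\ell_E\ge0$ everywhere and $\ell_E>0$ where $t$ is finite. Since $\ell_E$ is an integer, this form is logarithmic. So $\hol(W)=0$ and $W^{\sigma_\infty}=0$, and all the claims follow.
\end{proof}

Let $\sigma\in G$ have order $n\ge2$, and let $g_\sigma$ be the genus of $C/\langle\sigma\rangle$. Over a branch point $P$ of $C\to C/\langle\sigma\rangle$, write the distinguished generator as $\sigma^{q_Pn/n_P}$, where $n_P$ is its order. Call $P$ \emph{plain} if this generator is $\sigma$ itself. Put
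$$\delta(\sigma)=12\age(\sigma,V)-4g .$$
For an admissible datum, Lemma \ref{le:hodge} gives
\begin{equation}\label{eq:sum}
\delta(\sigma_1)+\dots+\delta(\sigma_d)+\delta(\sigma_\infty)=(8-4d)g\le0 .
\end{equation}

\begin{lemma}\label{le:delta}
We have $\delta(\sigma)=(n-3)(2g_\sigma-2)-4+\sum_Pe_P$, where
$$e_P\ge(1-1/n_P)(n-n_P+2)\ge1,$$
and $e_P\ge n/4$ unless $P$ is plain. Also $\delta(\sigma)\ge-g-O(g/n+1)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
For $0<k<n$, the eigenvalue $\e(k/n)$ of $\sigma$ on $V$ has multiplicity $v_k=g_\sigma-1+\sum_P\{-kq_P/n_P\}$. Hence
$$\age(\sigma,V)=\tfrac12(g-g_\sigma)-\sum_Ps(q_P,n_P),$$
where $s(q,n)=\sum_{k\bmod n}((k/n))((kq/n))$ is the Dedekind sum. The Riemann--Hurwitz formula now gives the stated expression, with $e_P=n(1-1/n_P)-12s(q_P,n_P)$.

We have $12s(1,n)=(n-1)(n-2)/n$. If $q\not\equiv1$ is prime to $n$, then
$$s(1,n)-s(q,n)=\frac12\sum_k\bigl(((k/n))-((kq/n))\bigr)^2
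\ge\frac1{8\pi^2}\sum_k\bigl|1-\e\bigl(\tfrac{k(q-1)}n\bigr)\bigr|^2=\frac n{4\pi^2}.$$
This gives the first bound for $e_P$, and the second when $n_P=n$. When $n_P\le n/2$ the second follows from the first.

Finally, $v_k+v_{n-k}=2g_\sigma-2+\#\{P:n_P\nmid k\}$. Both $g_\sigma$ and the number of points $P$ are $O(g/n+1)$. Therefore
$$\age(\sigma,V)\ge\sum_{0<k<n/2}\frac kn(v_k+v_{n-k})=\frac{2g-2}8+O(g/n+1).\qedhere$$
\end{proof}

\begin{lemma}\label{le:volume}
Fix $n_1,n_2\ge3$. A datum with $d=2$ and these orders is not admissible if $g$ is large.
\end{lemma}
\begin{proof}
Resolve minimally those singularities of $(C\times B)/G$ that lie over finite values of $t$. Let $L$ be the sum of the canonical divisor and the reduced fibre over $\infty$. Sections of multiples of $L$ are logarithmic forms. As $L$ has positive degree on a fibre, it is enough to show that $L^2>0$.

The quotient map is unramified in codimension one. So before resolving, the self-intersection is $2(2g-2)(1-1/n_1-1/n_2)$. Over $t_i$ there is one cyclic quotient singularity of order $n_P$ for each branch point $P$ of $\sigma_i$. Resolving it lowers the self-intersection by $\sum a_k(b_k-2)$, where the exceptional curves have discrepancies $-a_k$ and self-intersections $-b_k$. Now $a_k\le1-2/n_P$ and $\sum(b_k-2)\le n_P-2$. So the total loss over $t_i$ is at most
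$$\sum_P\frac{(n_P-2)^2}{n_P}\le\frac{(n_i-2)^2}{n_i-1}\sum_P\Bigl(1-\frac1{n_P}\Bigr)
\le\frac{(n_i-2)^2}{n_i(n_i-1)}(2g-2+2n_i).$$
It follows that
$$L^2\ge(2g-2)\sum_{i=1}^2\frac{n_i-2}{n_i(n_i-1)}-2(n_1+n_2).\qedhere$$
\end{proof}

\section{Curves of large genus}

In this section the data are admissible, $d\ge2$, $g\ge2$, and \emph{none of $\sigma_1,\dots,\sigma_d$ is an involution}. We choose the $\tau_j$ so that they generate $G$ and $\tau_1\tau_2\tau_3=1$.

\subsection{The group $G$}\label{ss:abelian}

The next few lemmas lead to Proposition \ref{pr:abelian}, which says that $G$ is abelian when $g$ is large.

\begin{lemma}\label{le:index}
Some $\sigma\in\{\sigma_1,\dots,\sigma_d,\sigma_\infty\}$ has order $n$ with $12n^2\ge2g-2$ and has a centraliser of bounded index. Also $G$ has an abelian normal subgroup of bounded index. The bounds are absolute.
\end{lemma}
\begin{proof}
Among the $\sigma_i$ with rational quotient, which include $\sigma_\infty$, let $\sigma$ have the largest order $n$. By Lemma \ref{le:delta}, each of the at most five others has $\delta\ge-2n$. So \eqref{eq:sum} gives $\delta(\sigma)\le10n$, and hence $\sum e_P\le12n$. Thus $\sigma$ has at most $12n$ branch points, which gives $2g-2\le12n^2$. At most $48$ of them are not plain.

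Let $Z$ be the centraliser of $\sigma$. An element of $G$ that carries one fixed point of $\sigma$ to another with the same multiplier lies in $Z$. The fixed points lie in three $G$-orbits, so there are at most $3|Z|/n$ plain points. Hence $2g-2\le48n+3|Z|\le51|Z|$, while $|G|\le42(2g-2)$.

The group $Z/\langle\sigma\rangle$ acts faithfully on $\bbP^1$, so it has a cyclic subgroup of index at most $12$. The preimage of this subgroup in $Z$ is abelian. Take its normal core in $G$.
\end{proof}

Suppose now that there is a sequence of data with non-abelian groups $G_\nu$ and $g\to\infty$. We pass to subsequences freely. So $d$ is fixed, as is the position of $\sigma$ among the $\sigma_i$. Map a free group $\Phi$ onto $G_\nu$ by the elements $\sigma_1,\dots,\sigma_d,\tau_1,\tau_2$. We may assume that the abelian normal subgroups of Lemma \ref{le:index} all have the same preimage $\Phi_0$. We may also assume that each element of $\Phi$ is either eventually trivial or eventually non-trivial in $G_\nu$.

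Let $\Lambda$ be the quotient of $\Phi$ by the eventually trivial elements, and let $A$ be the image of $\Phi_0$. Then $A$ is a finitely generated abelian normal subgroup of finite index, so $\Lambda$ is finitely presented. For large $\nu$ we have $G_\nu=\Lambda/N_\nu$ with $N_\nu\subset A$. Each non-trivial element of $\Lambda$ lies in only finitely many $N_\nu$. We keep the names $\sigma_i,\tau_j$ for the corresponding elements of $\Lambda$.

Let $\Lambda_0$ be the kernel of the action of $\Lambda$ on $A_\bbR=A\otimes\bbR$, and put $\Gamma=\Lambda/\Lambda_0$. Thus $\Lambda_0$ consists of the elements with finite conjugacy class. By Lemma \ref{le:index}, $\sigma$ lies in $\Lambda_0$ and has infinite order. The $\sigma_i$ generate $\Gamma$, since they generate $G_\nu$.

Choose a torsion-free subgroup $A_1\subset A$ of finite index that is normal in $\Lambda$. It is central in $\Lambda_0$. The transfer therefore extends the natural map $A\to A_\bbR$ to an equivariant homomorphism $\pi\colon\Lambda_0\to A_\bbR$, with finite kernel.

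\begin{lemma}\label{le:orders}
Either $d=3$ and all four $\sigma_i$ have infinite order in $\Lambda$, or $d=2$ and the following holds after possibly exchanging the indices $1,2$. The element $\sigma_1$ has infinite order, and at most one of $\sigma_2,\sigma_\infty$ has finite order.
\end{lemma}
\begin{proof}
By Lemma \ref{le:delta}, $\delta(\sigma_i)\ge-g-o(g)$ if $\sigma_i$ has infinite order, and $\delta(\sigma_i)\ge-O(1)$ otherwise. With \eqref{eq:sum} this settles $d\ge3$. If $d=2$, Lemma \ref{le:volume} lets us assume that $\sigma_1$ has infinite order.

Suppose $\sigma_2$ and $\sigma_\infty$ both have finite order. Then $\sigma=\sigma_1$. We have $\sigma_\infty\notin\Lambda_0$, since otherwise all three lie in $\Lambda_0$ and $\pi(\sigma_1)=0$. So the centraliser of $\sigma_\infty$ in $G_\nu$ has order $o(g)$. As in the previous proof, $\sigma_\infty$ then has $o(g)$ fixed points.

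Write $n=n_\infty$. The other branch points of $\sigma_\infty$ have $e_P\ge(1-1/n_P)(n/2+2)$, and $\sum_Pn(1-1/n_P)=2g-2+2n$. Hence $\delta(\sigma_\infty)\ge(1+4/n)g-o(g)$. This contradicts \eqref{eq:sum}.
\end{proof}

Choose a finite set $\Omega\subset A_1-\{1\}$, closed under conjugation by $\Lambda$, which contains
\begin{itemize}
\item a power of each $\sigma_i$ and each $\tau_j$ of infinite order;
\item for each $\gamma\ne1$ in $\Gamma$, an element $\gamma(a)a^{-1}$ with $a\in A_1$.
\end{itemize}
Call a representation of $\Lambda$ \emph{generic} if no element of $\Omega$ has eigenvalue $1$ on it. By Clifford theory, a generic irreducible representation is induced from an irreducible representation of $\Lambda_0$. Conversely, such an induced representation is irreducible if it is generic.

\begin{lemma}\label{le:choose}
For large $\nu$, the space $H^1(C,\bbC)$ has a generic irreducible constituent $W$ of dimension $w\ge2$ with $\dim W^{\sigma_2}<w/2$.
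\end{lemma}
\begin{proof}
Irreducible representations of $G_\nu$ have bounded dimension, and the orders of the elements of $\Omega$ in $G_\nu$ tend to infinity. So the non-generic part of the regular representation has dimension $o(|G_\nu|)=o(g)$. A non-trivial irreducible $W$ occurs
\begin{equation}\label{eq:mult}
\sum_{j=1}^3\codim W^{\tau_j}-2w\le w
\end{equation}
times in $H^1(C,\bbC)$. So the non-generic part of $H^1(C,\bbC)$ also has dimension $o(g)$.

If $\Gamma\ne1$, every generic $W$ has $w\ge2$. Since $n_2\ge3$, the $\sigma_2$-invariants of $H^1(C,\bbC)$ have dimension at most $2+(2g-2)/3$. The claim follows in this case.

Let $\Gamma=1$. The constituents with $w\ge2$ make up at least half of the regular representation of the non-abelian group $G_\nu$. The $\sigma_2$-invariants form a fraction at most $1/n_2$ of this part. So some generic $W$ with $w\ge2$ has $\dim W^{\sigma_2}<w/2$.

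It remains to see that this $W$ occurs in $H^1(C,\bbC)$. The $\tau_j$ generate an infinite subgroup of $\Lambda$, and $\sum\pi(\tau_j)=0$. So two of them have infinite order, and these have no fixed vectors in $W$. The third acts non-trivially, since $W$ is irreducible and $w\ge2$. So the multiplicity \eqref{eq:mult} is positive.
\end{proof}

Fix such a $W$, induced from a unitary representation $U$ of $\Lambda_0$. For $\xi\in A_\bbR^*$, let $W_\xi$ be induced from $U\otimes\e(\xi\circ\pi)$. It is generic off a locally finite union of hyperplanes. Elements of finite order have the same eigenvalues on every $W_\xi$. So for generic $W_\xi$ the left side of \eqref{eq:mult} and the number $T=\tot(W_\xi)$ do not depend on $\xi$, and $\hol(W_\xi)$ is locally constant.

\begin{lemma}\label{le:definite}
If $W_\xi$ is generic then $\hol(W_\xi)$ is $0$ or $T$.
\end{lemma}
\begin{proof}
For large $\nu$ the group $N_\nu$ is torsion-free, and hence central in $\Lambda_0$. It therefore acts on $U$ by a character. So $W_\xi$ factors through $G_\nu$ for all $\xi$ in a coset of the lattice dual to $\pi(N_\nu)$. The shortest non-zero vectors of $\pi(N_\nu)$ become arbitrarily long, so the union of these cosets is dense. If $W_\xi$ is generic and factors through $G_\nu$, then it occurs in the corresponding $H^1(C,\bbC)$ by \eqref{eq:mult}. Now apply Lemma \ref{le:hodge}.
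\end{proof}

\begin{prop}\label{pr:abelian}
If $g$ is sufficiently large then $G$ is abelian.
\end{prop}
\begin{proof}
We derive a contradiction from the sequence above. Suppose $\sigma_i$ has infinite order and its image in $\Gamma$ has order $c$. Then it splits $W_\xi$ into $|\Gamma|/c$ blocks. On each block its eigenvalues are all the $c$-th roots of $w/|\Gamma|$ numbers of the form $\mathrm{const}\cdot\e(\xi(v))$. Here $v$ is a $\Gamma$-translate of $\pi(\sigma_i^c)$, which we call the \emph{direction} of the block. Within one block, the eigenvalue $1$ has multiplicity at most $w/|\Gamma|$.

Move $\xi$ along a line $\xi_0+r\eta$, where $\eta$ is integral on $\pi(\Lambda_0)$ and non-zero on $\pi(\Omega)$. Choose $\xi_0$ generally, so that blocks with non-proportional directions never have eigenvalue $1$ at the same $r$. The function $\hol(W_\xi)$ is periodic in $r$. Each $\sigma_i$ of infinite order has mean age $w/2$. By Lemma \ref{le:orders} the possibilities are as follows.
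$$\begin{array}{llll}
d&\text{of finite order}&T&\text{mean of }\hol\\ \hline
3&\text{none}&2w&w\\
2&\text{none}&w&w/2\\
2&\sigma_\infty&w&\age(\sigma_\infty,W)\\
2&\sigma_2&\codim W^{\sigma_2}&\age(\sigma_2,W)
\end{array}$$
In the third row we used $W^{\sigma_\infty}=0$. In every case $T>w/2$, and the mean lies strictly between $0$ and $T$. By Lemma \ref{le:definite}, the function jumps by $T$ both up and down. So at some $r$ at least $T$ eigenvalues cross $1$ clockwise, and at some $r$ at least $T$ cross it anticlockwise.

{\em Case 1}: $d=3$. There are $4w=2T$ eigenvalues in all. So all the clockwise ones equal $1$ simultaneously, and so do all the anticlockwise ones. This forces $c=1$ for every $\sigma_i$, so $\Gamma=1$. Each $\sigma_i$ then has a single block and is scalar on $W$. This contradicts $w\ge2$.

{\em Case 2}: $d=2$ and $\Gamma=1$. All eigenvalues of a given $\sigma_i$ move the same way, and its eigenspaces do not depend on $\xi$. Any two of the three $\sigma_i$ generate the image of $\Lambda$ in $GL(W)$. If $T=w$, one sense of rotation belongs to a single $\sigma_i$, which must then be scalar. If instead $\sigma_2$ has finite order, then $\sigma_1$ and $\sigma_\infty$ each have an eigenspace of dimension greater than $w/2$, so they share an eigenvector. Either way $w=1$, a contradiction.

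{\em Case 3}: $d=2$ and $\Gamma\ne1$. Let $\sigma',\sigma''$ be the two elements other than $\sigma$. As $\sigma\in\Lambda_0$, each of them generates $\Gamma$. So each has finite order, or has a single block with $\Gamma$-invariant direction.

We claim that $\pi(\sigma)$ is not invariant. The group $\langle\sigma,\sigma'\rangle\cap\Lambda_0$ is generated by the conjugates of $\sigma$ and a power of $\sigma'$. If $\pi(\sigma)$ were invariant, then $\langle\sigma,\sigma'\rangle\cap A_1$ would be central in $\langle\sigma,\sigma'\rangle$. The latter group maps onto $G_\nu$, so the centre of $G_\nu$ would have bounded index. All conjugacy classes of $\Lambda$ would then be finite, contrary to $\Gamma\ne1$.

Blocks whose eigenvalues cross $1$ at the same time and in the same sense have directions on one ray. A ray that contains a translate of $\pi(\sigma)$ contains no other translate and no invariant direction. It therefore accounts for at most $|\Gamma|/2$ blocks, and so for at most $w/2$ eigenvalues. Each of $\sigma',\sigma''$ accounts for at most $w/|\Gamma|\le w/2$. So a jump by $T$ needs the blocks of both $\sigma'$ and $\sigma''$, moving in the same sense. All jumps then have the same sign, a contradiction.
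\end{proof}

\subsection{The generators}

\begin{prop}\label{pr:list}
If $g$ is sufficiently large then, up to renumbering, one of the following holds.

\textup{(a)} $d=2$ and $(\sigma_1,\sigma_2)=(\tau_1,\tau_2)$.

\textup{(b)} The $\tau_j$ are $\iota,\tau,\tau'$ with $\iota$ an involution, and $(\sigma_1,\dots,\sigma_d)$ is
$$(\tau',\tau'),\quad(\tau',\tau',\tau),\quad(\tau'^2,\tau),\quad\text{or}\quad(\sigma,\tau')\text{ with }\sigma^2=\tau.$$
\end{prop}
\begin{proof}
The group $G$ is abelian and is generated by any two $\tau_j$. So at least two of the orders $m_j$ are large. We apply Lemma \ref{le:weights} repeatedly.

{\em Case 1}: all $m_j\ge3$. Take $\mu=(\frac13,\frac13,\frac13)$. Then $\frac23$ always suffices, and $\frac13$ suffices for $\sigma_i$ unless $\sigma_i$ is some $\tau_j$. So $d=2$ and both $\sigma_i$ are among the $\tau_j$.

If (a) fails, we may assume that $\sigma_1=\sigma_2=\tau_1$, that this element differs from $\tau_2$ and $\tau_3$, and that $m_2\ge m_3$. If $m_3\ge4$, take $\mu=(\frac12,\frac14,\frac14)$. Then $\frac12$ suffices for $\tau_1$, a contradiction. If $m_3=3$, take $\mu=(\frac12,\frac16,\frac13)$. Then $\frac12$ suffices unless $\tau_1=\tau_2^2$. But that gives $\tau_2^9=1$, whereas $m_2$ is large.

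{\em Case 2}: the $\tau_j$ are $\iota,\tau,\tau'$, in this order. Since $\tau'=\iota\tau^{-1}$ and $\tau$ has large order, there is no equation $\tau^\alpha=\tau'^\beta$ with small positive $\alpha,\beta$.

For $\mu=(\frac12,\frac14,\frac14)$ the value $\frac34$ always suffices, and $\frac12$ suffices except for $\tau$ and $\tau'$. So either there are at most three $\sigma_i$, all in $\{\tau,\tau'\}$, or up to symmetry they are $(\sigma,\tau')$ with $\sigma\ne\tau,\tau'$.

For $\mu=(\frac12,\frac16,\frac13)$ the value $\frac23$ suffices for $\tau'$. This excludes $(\tau',\tau',\tau')$, and symmetrically $(\tau,\tau,\tau)$, which settles the first alternative. In the second alternative it shows that $\frac13$ does not suffice for $\sigma$. Hence $\sigma^\alpha=\tau^\beta$ for some $\alpha,\beta\ge1$ with $2\alpha+\beta<6$. So $\sigma$ has large order and no small relation with $\tau'$.

Return to $\mu=(\frac12,\frac14,\frac14)$. The value $\frac14$ cannot suffice for $\sigma$, so there is such an equation with $\alpha+\beta\le3$. Thus $\sigma=\tau^2$ or $\sigma^2=\tau$.
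\end{proof}

\section{Explicit polynomials}

\subsection{Equations}

Every abelian cover of $\bbP^1$ with three branch points is the preimage of a line under an isogeny of two-dimensional tori. The reason is that the fundamental group of $(\bbC^*)^2$ is the abelianisation of that of a generic line in it. So such a cover is a curve $M_1+M_2+M_3=0$ in a torus $\mathbb T$. The $M_j$ are monomials with non-zero coefficients, the group is a subgroup of $\mathbb T$, and $\tau_j$ corresponds to $M_j=0$.

Given polynomials $a_j(t)$, pull back the isogeny by $t\mapsto(a_1:a_2:a_3)$ to get a cover $B$ with a map to $\mathbb T$. The map $(c,b)\mapsto cb^{-1}$ identifies $(C\times B)/G$ birationally with
\begin{equation}\label{eq:twist}
a_1(t)M_1+a_2(t)M_2+a_3(t)M_3=0 .
\end{equation}
The generator over $t_i$ is $\prod_j\tau_j^{\ord_{t_i}a_j}$. For Fermat surfaces this construction goes back to Shioda and Katsura \cite{SK}.

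\begin{prop}\label{pr:eq}
If $f$ has virtually solvable monodromy, $d\ge2$, and $g$ is sufficiently large, then $f$ is of one of the types \textup{(II)--(V)}.
\end{prop}
\begin{proof}
Suppose first that none of $\sigma_1,\dots,\sigma_d$ is an involution. In case (a) of Proposition \ref{pr:list} we get $tM_1+(t-1)M_2+M_3=0$. Choose coordinates on $\mathbb T$ with $M_1/M_2=-x^a$ and $M_3/M_2=x^ky^b$. This gives (II).

In case (b), $C$ is $y^2=x^\epsilon(x^n+1)$. The monomials $y^2/x^\epsilon$, $x^n$, $1$ correspond to $\iota,\tau,\tau'$. By \eqref{eq:twist} the first three tuples give (IV). For the last tuple, $\tau$ is a square in $G=\langle\iota,\tau\rangle$. So $n$ is odd and $C$ is $y^2=x^n+1$. Then $\sigma$ is $\tau^{(n+1)/2}$ or $\iota\tau^{(n+1)/2}$, which gives (V).

Now suppose $\sigma_d=\theta$ is an involution. Apply Proposition \ref{pr:list} to the datum of Lemma \ref{le:base}. It shows that $2(d-1)\le3$, so $d=2$. Put $t_2=0$, $t_1=1$ and $\sigma=\sigma_1$. The new datum has generators $\sigma$ and $\theta\sigma\theta$, and its group $G'$ is abelian and normalised by $\theta$. Let the $\tau_j$ now refer to $G'$. Conjugation by $\theta$ permutes them, so both generators are among them.

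{\em Case 1}: $\theta\in G'$. Then $G=G'=\langle\sigma\rangle$, and $\theta$ is its only involution. If the new datum is of type (b), then $\theta=\iota$. So $\sigma,\theta$ are two of the $\tau_j$, and we get (II) as before.

If it is of type (a), the $\tau_j$ are $\sigma,\sigma,\sigma^{-2}$. So $C$ is $y^2=x^n+1$, where the even number $n$ is the order of $\sigma$. In the notation of the second paragraph for this curve, we may take $\sigma=\tau'$. Then $\theta=\iota^{n/2}\tau^{n/2}$, and we get (V) with $\epsilon\equiv n/2\pmod2$.

{\em Case 2}: $\theta\notin G'$. Then $\theta$ transposes two branch points of $C\to C/G'$. We may take these to be $h_1,h_2$, with generators $\theta\sigma\theta$ and $\sigma$. This is clear if the two generators differ. If they are equal, $\theta$ centralises $G'$, so two of the $\tau_j$ coincide. The new datum is then of type (a), and the $\tau_j$ are $\sigma,\sigma,\sigma^{-2}$.

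Write $C$ as $M_1+M_2=2$. The exchange of $M_1$ and $M_2$ lifts to $\mathbb T$, and one of its lifts restricts to $\theta$ on $C$. This lift is an involution, which we also call $\theta$. The quotient of
$$(1+s)M_1+(1-s)M_2=2$$
by $(\theta,s\mapsto-s)$, with $t=s^2$, has the datum of $f$. Solving for $s$ gives the formula in (III), with $M=1/M_1$.

The linear part of $\theta$ has eigenvalues $1$ and $-1$. So in suitable coordinates $\theta(u,z)=(1/u,\rho z)$ with $\rho\in\{1,u,-1\}$. After inverting both coordinates if necessary and rescaling $z$, we have $M=u^az^b$ with $b\ge1$.

It remains to exclude $\rho=-1$ with $b$ even. At a fixed point of $\theta$ on $C$ we have $M'/M=\pm1$, so $u\in\bbC^*$ and hence $u=\pm1$. As $b$ is even, $M'/M=1$ there. So the point lies in $\mathbb T$, where $\theta$ has no fixed points. Thus $\theta$ acts freely on $C$. By the inertia computation in Lemma \ref{le:weights}, $f$ then vanishes to even order along every curve. So $f$ is a square, contrary to primitivity.
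\end{proof}

\subsection{Existence}

\begin{lemma}\label{le:sections}
Let $t\in\bbC(x)[y]$. Suppose that for each $x_0\in\bbC$ there is a Laurent series $y_0$ in $x-x_0$ such that $t(x,y_0)$ has no pole. Then $t(x,Ay+B)$ is a polynomial for some $A,B\in\bbC(x)$ with $A\ne0$.
\end{lemma}
\begin{proof}
Let $S\subset\bbC$ be the set of poles of the coefficients of $t$. Take $B$ regular on $\bbC-S$ and agreeing with $y_0$ to high order at each $x_0\in S$. Take $A$ to be a high power of $\prod_{x_0\in S}(x-x_0)$.
\end{proof}

\begin{lemma}\label{le:conic}
If $Q$ is a non-constant polynomial and $\epsilon\in\{0,1\}$, there is a birational morphism from $\bbC^2$ to the surface $a^2-x^\epsilon b^2=Q(x)$.
\end{lemma}
\begin{proof}
For $\epsilon=0$, let $x_0$ be a root of $Q$ and put
$$x=x_0+uv,\qquad a+b=u,\qquad a-b=Q(x)/u .$$
For $\epsilon=1$, choose a polynomial $R$ with $R(\xi)R(-\xi)=Q(\xi^2)$ and put
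$$x=u(uv^2-1),\qquad a+b\sqrt x=R(\sqrt x)\,(2uv^2-1+2v\sqrt x).$$
The last factor has norm $1$, and it determines $u$ and $v$ rationally.
\end{proof}

\begin{prop}\label{pr:exist}
Each of \textup{(I)--(V)} is birationally equivalent to a primitive polynomial whose compactified generic fibres are all isomorphic.
\end{prop}
\begin{proof}
In each case the generic fibre is an irreducible binomial or trinomial curve, whose coefficients can be normalised by scaling the variables. So we need only make $t$ a polynomial. For (I) there is nothing to do. For (II) use Lemma \ref{le:sections}, with $y_0=x^{-k/b}$ at the roots of $x^a-1$.

For (III), the invariant field is generated by $x=u+1/u$ and $y=\kappa z$. Here $\kappa$ is $1$, $1+u$ or $u-1/u$, according as $\rho$ is $1$, $u$ or $-1$. Put $R=M'/M$. Then
$$t=\Bigl(\frac{1+R}{1-R}\Bigr)^2\Bigl(1-\frac{y^b}Y\Bigr)^2,\qquad Y=\frac{\kappa^b(1+R)}{2u^aR}\in\bbC(x).$$
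Apply Lemma \ref{le:sections} with $x=-2$ as the point at infinity. At points where $R\ne1$, take $y_0=0$. At points where $R=1$ the function $Y$ is a unit, and we take $y_0=Y^{1/b}$. For $\rho=-1$ this uses that $b$ is odd, so that $R\ne1$ at $u=1$.

For (IV), make $q$ monic and complete the square in $t$. The equation becomes $(t+P(x))^2-x^\epsilon(y/x^\epsilon)^2=Q(x)$, and Lemma \ref{le:conic} applies.

For (V), put $s=\sqrt t$, $x_1=sx$, $y_1=s^\epsilon y$ and $X=x_1^2$. Put $r=s$ for even $n$ and $r=s+x_1^n/2$ for odd $n$. The equation becomes
$$r^2-y_1^2=Q(X),$$
where $Q=1-X^{n/2}$ for even $n$ and $Q=1+X^n/4$ for odd $n$. If $\epsilon=0$, our surface is $y^2-X(r/x_1)^2=-Q(X)$, and $t$ is a polynomial in $X$ and $r/x_1$. So Lemma \ref{le:conic} applies again.

If $\epsilon=1$ then $\deg Q$ is odd. Write $Q=Q_1Q_2$ with $\deg Q_1=\deg Q_2+1$, and put $r+y_1=cQ_1(X)$ and $r-y_1=Q_2(X)/c$. Our function field is generated by $w=c^2$ and $z=cx_1$, and $t\in\bbC[w,w^{-1}][z]$. So only $w=0$ needs attention in Lemma \ref{le:sections}. Each equation $wQ_1(z^2/w)=\pm Q_2(z^2/w)$ has a pair of solutions $\pm z(w)$ in power series with $z(0)\ne0$.

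For even $n$ take the minus sign, which gives $t=0$. For odd $n$ take the plus sign. It gives $y_1=0$, that is, $s(s+x_1^n)=1$. Changing the sign of $z$ exchanges the two factors, and $x_1\to\infty$ as $w\to0$. So $t\to0$ for one of the two solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The first assertions are Lemma \ref{le:mon}. By Lemmas \ref{le:I} and \ref{le:triangle}, if $f$ is not of type (I) then $C$ is a triangle curve and $2\le d\le5$. Let $\mathcal E$ consist of the triangle curves whose genus is too small for Proposition \ref{pr:eq}. For each of these there are finitely many choices of $G$ and the $\sigma_i$, and the points $t_i$ have at most three affine moduli. The converse follows from Proposition \ref{pr:exist} and Lemma \ref{le:mon}.
\end{proof}

\section{The isotrivial case}

We now prove Theorem \ref{th:normal}. For $g=0$ we have quoted \cite{NN}, so let $g\ge1$.

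\begin{lemma}\label{le:const}
Under either hypothesis of Theorem \ref{th:normal}, $d=1$ and the puncture maps $p_k$ are constant.
\end{lemma}
\begin{proof}
In case (a), Lemma \ref{le:triangle} gives $d=1$, so $B=\bbP^1$. As $f$ has simple type, the $p_k$ are defined on $B$, and so they are constant.

In case (b), formula \eqref{eq:push} shows that all $p_k$ induce the same map on $H_1$. So the differences $p_k-p_l$ are constant in the Jacobian of $C$. Some combination of the $p_k$ of non-zero degree has constant class. For $g\ge2$ the divisor of $dx\wedge dy/df$ is one, and for $g=1$ the divisor used to choose the origin is one. Hence every $p_k$ is constant, and $G$ acts on $F$.

Let $\mathcal H$ be the direct image on $\bbC$ of the local system $H^1(F,\bbC)$. The Leray spectral sequence gives $H^1(\bbC,R^1f_*\bbC)=0$, since $H^2(\bbC^2)=0$. The map $R^1f_*\bbC\to\mathcal H$ is an isomorphism off a finite set, so $H^1(\bbC,\mathcal H)=0$. Computing the Euler characteristic of $\mathcal H$ now gives
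$$\chi(F/G)-\chi(F)=\sum_{i=1}^d\bigl(\chi(F/\langle\sigma_i\rangle)-\chi(F)\bigr)\ge-\chi(F)\sum_{i=1}^d(1-1/n_i).$$

Suppose $d\ge2$. The last sum exceeds $1$ by Lemma \ref{le:triangle}, so $\chi(F/G)>0$. The punctures then form a single orbit, so there is only one horizontal curve, and it has degree $1$. Hence $G$ fixes a point of $C$ and is cyclic. A faithful character of $G$ occurs in $H^1(C,\bbC)$ by \eqref{eq:mult}. The corresponding summand of $\mathcal H$ has Euler characteristic $1-d<0$, contrary to $H^1(\bbC,\mathcal H)=0$.
\end{proof}

We use the following theorem of Saito and Suzuki \cite{Sai,Su}. Let $z$ be a rational function on $\bbC^2$ whose generic fibre, with the points of indeterminacy removed, is $\bbC$ or $\bbC^*$. Then, after a polynomial automorphism of $\bbC^2$ and a M\"obius transformation, $z=x$ in the first case and $z=x^ms^n$ in the second. Here $m,n$ are coprime and non-zero, $s=x^ky+P(x)$, $\deg P<k$, and $P(0)\ne0$ if $k>0$.

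\begin{proof}[Proof of Theorem \ref{th:normal}]
By Lemmas \ref{le:const} and \ref{le:I} we may write $K=\bbC(z,w)$ and $f=\varphi(z)w^N$, where $z$ is constant on every horizontal curve of $f$. Blow up a compactification until both $f$ and $z$ are morphisms. Consider an exceptional curve, or a curve at infinity, on which $z$ is non-constant. Then $f$ is constant on it. The value must be $0$ or $\infty$, since otherwise this rational curve would dominate $C$.

So the generic fibre of $z$ is the $w$-line with $w=\infty$, and possibly $w=0$, removed. If it is $\bbC$, we may take $z=x$, and $w$ is linear in $y$ over $\bbC(x)$. Gauss's lemma then gives the form $f_3$.

If it is $\bbC^*$, we may take $z=x^ms^n$. Then $w$ is a Laurent monomial in $x,s$ times a rational function of $z$. As $f$ is regular on the torus $xs\ne0$, it is a quasi-homogeneous Laurent polynomial in $x,s$ of non-zero degree. Its monomials have distinct orders along $x=0$, and also along $s=0$. So no exponent is negative, and we have the form $f_2$.

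Conversely, $f_1$ has trivial monodromy by \cite{NN}. The generic fibres of $f_2$ and $f_3$ lie in open sets on which $\bbC^*$ acts, by scaling $(x,s)$ and $Ay+B$ respectively. The polynomial is homogeneous of non-zero degree for this action, so its monodromy is finite cyclic.
\end{proof}

\section{Examples}\label{sec:ex}

The condition on $C$ in Theorem \ref{th:normal}(a) is needed. For odd $b\ge5$, put
$$f(x,y)=\frac{x^2z^b-1}{x-1},\qquad z=1+(x-1)y .$$
This is a polynomial of type (II). Its generic fibre $x^2z^b=1+t(x-1)$ has genus $(b-1)/2$. The punctures are one point over $x=0$, one over $x=\infty$, and the points $(1,\zeta)$ with $\zeta^b=1$ and $\zeta\ne1$. All are defined over $\bbC(t)$, so $f$ has simple type. Here $d=2$, so by Lemma \ref{le:const} the virtually abelian group $\Mon(f)$ is infinite.

The set $\mathcal E$ is also needed. With $\eta^4=-3$, put
$$f(x,y)=\frac{z^4-x^4-6x^2+3}x,\qquad z=\eta+xy .$$
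The fibres of this polynomial are birational to the quartics $z^4=x^4+6x^2+tx-3$. The quadratic invariant of the right side vanishes for all $t$. So its four roots have constant cross-ratio, the curve $C$ is constant, and $\Mon(f)$ is virtually abelian.

The group $G$ permutes these roots transitively, and $\sigma_\infty$ acts on them as a $3$-cycle. So a quotient of $G$ contains $A_4$. In each of (I)--(V), however, $G$ has an abelian subgroup of index at most $2$. This curve of genus $3$ therefore belongs to $\mathcal E$.

\end{document}
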